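\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\id}{Id}

\title[Smooth rigidity of torus manifolds]{Equivariantly homotopy equivalent torus manifolds with vanishing odd cohomology are diffeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that equivariantly homotopy equivalent torus manifolds with vanishing odd-degree cohomology are diffeomorphic, whatever their fundamental group. For simply connected manifolds an isomorphism of the equivariant cohomology algebras is enough. Moreover, every equivariant homeomorphism in this class is isotopic to a diffeomorphism, and we determine the closed subgroups of the torus for which the isotopy can be chosen equivariant.
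\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus of dimension $n$. By a torus manifold we mean a closed connected orientable smooth $2n$-manifold $M$ on which $T$ acts smoothly, effectively and with a fixed point. We call $M$ \emph{equivariantly formal} if $H^{\mathrm{odd}}(M;\Z)=0$. By a theorem of Masuda and Panov \cite{MP}, this holds if and only if the action is locally standard and all faces of the manifold with corners $M/T$, including $M/T$ itself, are acyclic. The quasitoric manifolds of Davis and Januszkiewicz \cite{DJ} form the special case in which $M/T$ is face-preserving homeomorphic to a simple polytope.

Wiemeler \cite{W3} proved that equivariantly homeomorphic quasitoric manifolds are diffeomorphic. In the quasitoric case an equivariant homotopy equivalence suffices, because it can be replaced by an equivariant homeomorphism \cite{MPr}. For equivariantly formal torus manifolds no such replacement is possible in general (Remark~\ref{rem:examples}). Nevertheless, we prove:

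\begin{theorem}\label{thm:A}
Let $M$ and $M'$ be equivariantly formal torus manifolds. If they are equivariantly homotopy equivalent, then they are diffeomorphic.
\end{theorem}

There is no assumption on the dimension, nor on the fundamental groups of $M$ and of the faces. The cohomological hypothesis cannot be dropped \cite[Theorem 4.1]{W1}. In Remark~\ref{rem:examples} we show that it cannot even be weakened to $H^{\mathrm{odd}}(M;\Q)=0$.

For a face $F$ of $M/T$, let $M_F\subset M$ be its preimage and $T_F$ the subtorus which fixes $M_F$ pointwise. The poset of faces together with the map $F\mapsto T_F$ is the \emph{labelled face poset} of $M$. For simply connected manifolds no map between $M$ and $M'$ is needed.

\begin{theorem}\label{thm:B}
Let $M$ and $M'$ be simply connected equivariantly formal torus manifolds. Assume that their labelled face posets are isomorphic, or that $H_T^*(M;\Q)$ and $H_T^*(M';\Q)$ are isomorphic as $H^*(BT;\Q)$-algebras. Then $M$ and $M'$ are diffeomorphic.
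\end{theorem}

That the labelled face poset determines the homeomorphism type is \cite[Theorem 3.4]{W2}. The smooth statement was left open in \cite[Remark 3.5]{W2}, because a homology three-sphere need not bound a smooth contractible manifold. It was known in dimensions up to six \cite{W1}, and when all faces are contractible and the four-dimensional ones are diffeomorphic relative to their boundaries \cite{D}. The ordinary cohomology ring does not suffice, even for quasitoric manifolds \cite{FGIL}.

By \cite[Section 4]{W2}, a manifold as in the next corollary has the same labelled face poset as a quotient of the kind described there. So the homeomorphism classification \cite[Theorem 1.1]{W2} becomes a smooth one.

\begin{cor}
A simply connected, rationally elliptic, equivariantly formal torus manifold is diffeomorphic to the quotient of a product of spheres by a free linear torus action.
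\end{cor}

Finally, we ask how much of the symmetry survives when an equivariant homeomorphism is smoothed. Let $H\subset T$ be a closed subgroup. We call a face $F$ \emph{$H$-critical} if $\dim F=4$, $HT_F=T$, and $M_F$ is a component of the fixed set of $H\cap T_F$.

\begin{theorem}\label{thm:C}
Let $f:M\to M'$ be an equivariant homeomorphism of equivariantly formal torus manifolds, and let $H\subset T$ be a closed subgroup. The following are equivalent.
\begin{enumerate}
\item $f$ is isotopic through $H$-equivariant homeomorphisms to a diffeomorphism.
\item For every $H$-critical face $F$, the homeomorphism $F\to F'$ induced by $f$ is isotopic to a diffeomorphism after smoothing the corners.
\end{enumerate}
\end{theorem}

There are no critical faces if $\dim H\leq 3$, or if $n=4$ and $H\neq T$. In particular, $f$ is always isotopic to a diffeomorphism. For quasitoric manifolds we get the following strengthening of the theorem of \cite{W3}.

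\begin{cor}\label{cor:qt}
Let $M$ be a quasitoric manifold. If $M$ has no $H$-critical face, then every quasitoric manifold which is $T$-equivariantly homeomorphic to $M$ is $H$-equivariantly diffeomorphic to $M$. If there is an exotic four-sphere, then the converse holds for every $M$ and every $H$.
\end{cor}

Exotic four-spheres have recently been announced \cite{O}. None of our proofs depends on that announcement.

Our proofs use several earlier ideas. The obstruction theory in Section~\ref{sec:B} is a version for cobordisms of the one which Cohen \cite{C1} and Sullivan \cite{S} introduced to resolve homology manifolds, and which Davis applied to manifolds with corners (see \cite{D}). In Section~\ref{sec:A} we follow the same scheme with coefficients in Wall groups. Changing a four-dimensional face along a five-dimensional cobordism, and absorbing the change in an additional disc or torus factor, is the idea of \cite{W3}. It is refined in Section~\ref{sec:C}.

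\section{Background on manifolds with faces}\label{sec:back}

Let $M$ be an equivariantly formal torus manifold and $Q=M/T$. We write $\cP$ for the poset of faces of $Q$, $Q^{(k)}$ for the union of the faces of dimension at most $k$, and $F_1,\dots,F_m$ for the facets. Put $J(F)=\{i: F\subset F_i\}$ and $I=[0,1]$, and choose isomorphisms $\lambda_i:S^1\to T_{F_i}$. The orbit map induces an isomorphism $\pi_1(M)\cong\pi_1(Q)$ \cite[Lemma 2.7]{W1}.

A \emph{$\cP$-manifold} is a compact smooth manifold with corners $X$, of any dimension, with closed subsets $X_F$, $F\in\cP$, satisfying the following condition. For each $x\in X$ there is a face $F$ such that $x\in X_E$ if and only if $E\supset F$. Moreover, there is a chart $N\times[0,1)^{J(F)}$ around $x$ in which these $X_E$ are given by $s_i=0$, $i\in J(E)$. Here $N$ is a manifold which may have a boundary. The subsets $\partial N\times[0,1)^{J(F)}$ form a $\cP$-manifold $bX$. The faces $X_F$ may be empty or disconnected. Corners which arise inside $bX$ from products or gluings are rounded without mention.

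We choose mutually compatible collars $X_F\times[0,1)^{J(F)}\subset X$ \cite[Lemma 2.1.6]{L}. If $X$ is oriented, we orient $X_F$ by $TX=\R^{J(F)}\oplus TX_F$. For a facet $F$ of a face $E$, the sign $[E:F]$ with which $X_F$ occurs in $\partial X_E$ is then independent of $X$. Each pair $(F,\partial F)$ has the homology of a cell. So these signs define a cochain complex $C^*(Q;A)$ which computes $H^*(Q;A)$, for any abelian group $A$. As $Q$ is acyclic,
\begin{equation}\label{eq:exact}
\text{every cocycle of positive degree in $C^*(Q;A)$ is a coboundary.}
\end{equation}

A \emph{$\cP$-map} is a continuous map $\phi:(X,bX)\to (X',bX')$ which restricts to maps $\phi_F:X_F\to X'_F$. It is \emph{collared} if, for all $F$, we have $\phi^{-1}(X'_F)=X_F$ and $\phi=\phi_F\times\id$ near $X_F$.

\begin{lemma}\label{lem:collar}
Every $\cP$-map is homotopic through $\cP$-maps to a collared one. For a face-preserving homeomorphism the homotopy can be chosen to be an isotopy.
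\end{lemma}

\begin{proof}
For $\tau\in I$ attach an external collar to $X$ by setting
\[X[\tau]=\{(x,s)\in X\times[-\tau,0]^m: s_i=0\text{ if }x\notin X_{F_i}\}.\]
Choose a continuous family of homeomorphisms $[-\tau,1)\to[0,1)$ which are translations near $-\tau$, the identity near $1$, and the identity for $\tau=0$. Applying them to all collar coordinates identifies $X[\tau]$ with $X$, and $X'[\tau]$ with $X'$. The maps $\phi\times\id:X[\tau]\to X'[\tau]$ now form the required homotopy.
\end{proof}

Define $M(X)=(X\times T)/\!\sim$, where $(x,t)\sim(x,t')$ if $x\in X_F$ and $t^{-1}t'\in T_F$ for some $F$. Let $p:M(X)\to X$ be the projection. To obtain a smooth structure, choose defining functions $\rho_i:X\to[0,\infty)$ for the $X_{F_i}$ and put
\[Z(X)=\{(x,t,z)\in X\times T\times\C^m:|z_i|^2=\rho_i(x)\text{ for all }i\}.\]
These equations are regular. The torus $T^m$ acts freely on $Z(X)$ by
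\[u(x,t,z)=\Bigl(x,\,t\prod_i\lambda_i(u_i)^{-1},\,uz\Bigr),\]
and $[x,t]\mapsto[x,t,\sqrt{\rho(x)}]$ identifies $M(X)$ with the quotient. So $M(X)$ is a smooth $T$-manifold with boundary $M(bX)$. Rescaling the $z_i$ shows that the smooth structure does not depend on the $\rho_i$. Furthermore, there is a stable isomorphism
\begin{equation}\label{eq:tangent}
TM(X)\cong p^*TX\oplus\ell_1\oplus\dots\oplus\ell_m,
\end{equation}
where the $\ell_i$ are the complex line bundles associated to $Z(X)\to M(X)$.

A $\cP$-map $\phi$ induces a map $M(\phi)$. It is covered by a $T^m$-map $Z(X)\to Z(X')$ which keeps the arguments of the $z_i$, so it pulls back $\ell_i$ to $\ell_i$. If $\phi$ is a face-preserving diffeomorphism, then $M(\phi)$ is a diffeomorphism.

A locally standard $T$-manifold is determined by its smooth orbit space $Q$, the groups $T_F$ and a class in $H^2(Q;\Z^n)$, up to an equivariant diffeomorphism over $Q$ \cite[Theorem 1.1]{KK}. For the case of a vanishing class see also \cite{W4}. Hence we may identify $M$ with $M(Q)$. If $n\leq2$, then $Q$ is determined by $\cP$ up to diffeomorphism, and so $M$ is determined by its labelled face poset.

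\begin{lemma}\label{lem:simple}
Let $\phi:X\to X'$ be a $\cP$-map.
\begin{enumerate}
\item If all $\phi_F$ induce isomorphisms in integral (or rational) homology, so does $M(\phi)$.
\item If all $\phi_F$ are homotopy equivalences and the components of $X'_v$ are simply connected for all vertices $v$, then $M(\phi)$ is a simple homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\phi$ is a homology isomorphism, respectively a homotopy equivalence, on every union of faces. This applies to $X_{\partial F}=\bigcup_{G\subsetneq F}X_G$. The space $M(X)$ is built by attaching $X_F\times T/T_F$ along $X_{\partial F}\times T/T_F$, in order of increasing $\dim F$. This gives (1), and shows that $M(\phi)$ is a homotopy equivalence in (2).

We compute its torsion from these pieces, using the sum and product formulas \cite[\S23]{C2} and topological invariance \cite{Ch}. Faces of positive dimension contribute zero because $\chi(T/T_F)=0$. Vertices contribute zero because the Whitehead group of the trivial group vanishes.
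\end{proof}

The next construction removes the smallest faces of a $\cP$-manifold. Let $X$ be oriented, with $X_G=\emptyset$ for $\dim G<k$. For $\dim F=k$, $X_F$ is then a manifold with boundary $bX_F$. Suppose that for each such $F$ we are given a compact oriented manifold $B_F$ with $\partial B_F=-X_F\cup_{bX_F}bB_F$. Put $r=n-k$. For small $\epsilon$ let $\Delta^r$ be the simplex $\sum s_i\leq\epsilon$ in $[0,1)^{J(F)}$, and let $\Delta^{r-1}$ be its facet $\sum s_i=\epsilon$, which is empty if $r=0$. The tubes $X_F\times\Delta^r\subset X$ are disjoint. Attach handles along these tubes in $X\times\{1\}$ to obtain the oriented $\cP$-manifold
\[V=X\times I\cup\bigcup_F B_F\times\Delta^r.\]
We have $bV=X\cup Y\cup X^\sharp$, where
\begin{align*}
Y&=bX\times I\cup\bigcup_F bB_F\times\Delta^r,\\
X^\sharp&=\Bigl(X-\bigcup_F X_F\times\Delta^r\Bigr)\cup\bigcup_F B_F\times\Delta^{r-1}.
\end{align*}
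We say that $X^\sharp$ arises by \emph{filling} the $k$-faces, and call $V$ the \emph{trace}. Clearly $X^\sharp_F=\emptyset$ for $\dim F\leq k$. Collapsing the intervals and simplices gives homotopy equivalences
\begin{equation}\label{eq:fill}
V_E\simeq X_E\cup\bigcup_{F\subset E}B_F,\qquad Y_E\simeq bX_E\cup\bigcup_{F\subset E}bB_F.
\end{equation}
For $\dim E>k$ the inclusions $X^\sharp_E\subset V_E$ and $bX^\sharp_E\subset Y_E$ are homotopy equivalences as well, since a simplex of positive dimension deformation retracts onto a facet. For $\dim E=k+1$ we have, as oriented manifolds,
\begin{equation}\label{eq:sign}
X^\sharp_E\cong X_E\cup\bigcup_{F\subset E}[E:F]\,B_F.
\end{equation}

\section{The proof of Theorem \ref{thm:A}}\label{sec:A}

We will construct a normal bordism between $M$ and $M'$ and show that its surgery obstruction vanishes.

Let $\pi$ be a finitely presented group. By a \emph{problem} we mean a degree one normal map $\phi:N\to N'$ of compact oriented smooth $d$-manifolds which is a homotopy equivalence on the boundary, together with a map $N'\to B\pi$. The normal structure is a stable isomorphism $TN\cong\phi^*\xi$ for a vector bundle $\xi$ over $N'$. A \emph{null-bordism} is an extension of these data to a degree one normal map of manifold triads $(B;N,bB)\to(B';N',bB')$ such that $bB\to bB'$ is a homotopy equivalence. We use the following results from \cite[Chapters 3, 5, 6, 9 and 17D]{Wall}, where $d\geq5$.

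\begin{itemize}
\item[(S1)] A problem has an obstruction $\sigma(\phi)\in L^h_d(\pi)$. It is additive, natural in $\pi$, and zero if $\phi$ has a null-bordism. If $N'$ is connected, $\pi_1(N')=\pi$ and $\sigma(\phi)=0$, then $\phi$ is normally bordant relative to the boundary to a homotopy equivalence. The same holds for $L^s_d(\pi)$ if all homotopy equivalences are required to be simple.
\item[(S2)] For $d\geq6$ every element of $L_d^h(\pi)$ is the obstruction of a problem. Moreover, $L_5(1)=0$, and $L_6(1)=\Z_2$ is generated by a problem $S^3\times S^3\to S^6$.
\item[(S3)] The product with $\C P^2$ induces an isomorphism $L^s_d(\pi)\to L^s_{d+4}(\pi)$.
\end{itemize}

We record the standard fact that no Poincar\'e complexes are needed as targets of null-bordisms.

\begin{lemma}\label{lem:null}
A problem of dimension $d\geq5$ with $\sigma(\phi)=0\in L_d^h(\pi)$ has a null-bordism.
\end{lemma}

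\begin{proof}
Finitely many surgeries over $B\pi$ on subsets $S^j\times D^{d-j}$, $j\leq1$, of the interior of $N'$ make $N'$ connected with fundamental group $\pi$. Since $G/O$ is simply connected, the normal invariant is trivial over such a subset. So after a normal bordism relative to the boundary, $\phi$ is a diffeomorphism over it, and we can do the same surgery on $N$. After these surgeries apply (S1). The union of all the bordisms used is a null-bordism.
\end{proof}

Now let $f:M\to M'$ be an equivariant homotopy equivalence, and put $Q'=M'/T$. For each subtorus $K$, $f$ restricts to $T$-homotopy equivalences between the components of $M^K$ and those of $M'^K$. These components are the closed manifolds $M_F$, of dimension $2\dim F$. Hence $f$ identifies the labelled face posets. It induces a $\cP$-map $g:Q\to Q'$ which is a homotopy equivalence on every face. We may therefore assume $n\geq3$. We deform $g$ to a smooth collared map and choose orientations such that it has degree one. Put $\pi=\pi_1(Q')=\pi_1(M')$.

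\medskip
\emph{Step 1: A normal bordism.}
Every map from an acyclic complex to a connected space with abelian fundamental group is null-homotopic. Lift $g$ to an embedding $Q\to Q'\times\R^l$, with $l$ large. It meets all faces transversally, and its normal bundle is trivial because $Q$ is acyclic. The Pontrjagin--Thom construction gives a map from $Q'$ to the degree one component of $\Omega^lS^l$. This map is homotopic to the constant map with value $\id$. Make the adjoint of the homotopy transverse to a point on all faces. The preimage is a framed $\cP$-submanifold $W\subset Q'\times I\times\R^l$ with $bW=Q\sqcup Q'$. The projection
\[\omega:W\to Q'\times I\]
is a degree one normal $\cP$-map which restricts to $g$ and to the identity at the two ends.

By \eqref{eq:tangent}, $M(\omega):M(W)\to M'\times I$ is a degree one normal map. By Lemma~\ref{lem:simple} it is a simple homotopy equivalence on the boundary. We will show that its obstruction in $L^s_{2n+1}(\pi)$ is zero. By (S3) we may replace $\omega$ by $\phi^0=\omega\times\id_{\C P^2}$ for this purpose.

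\medskip
\emph{Step 2: Filling all faces.}
We construct degree one normal $\cP$-maps
\[\phi^k:X^k\to X'^k,\qquad 0\leq k\leq n+1,\]
of dimension $n+5$ over $B\pi$. They will be homotopy equivalences on all faces of $bX^k$, and will satisfy $X^k_G=X'^k_G=\emptyset$ for $\dim G<k$.

For $\dim F=k$, the map $\phi^k_F$ is a problem of dimension $k+5$. Suppose that we have null-bordisms $\psi_F:B_F\to B'_F$ of all these problems. By Lemma~\ref{lem:collar} we may assume that $\phi^k$ is a product on the tubes $X^k_F\times\Delta^{n-k}$ and maps their complement to the complement of the tubes in $X'^k$. We may also assume that the bundle data and the map to $B\pi$ are constant along the simplices. Fill the $k$-faces of source and target, and use $\psi_F\times\id$ on the handles. This gives a degree one normal map of the traces, whose new end we call $\phi^{k+1}$. By \eqref{eq:fill} and the gluing lemma, it is a homotopy equivalence on all faces of $Y$ and of $bX^{k+1}$.

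It remains to find the $\psi_F$. For a vertex $v$ the target of $\phi^0_v$ is $I\times\C P^2$. Since $L_5(1)=0$, there is a null-bordism with $B'_v=I\times\C P^2\times I$.

Let $1\leq k\leq n$, and assume that $\phi^k$ has been obtained from $\phi^{k-1}$ by means of null-bordisms $\psi_G$. Define
\[c\in C^k(Q;L^h_{k+5}(\pi)),\qquad c(F)=\sigma(\phi^k_F).\]
If $\dim E=k+1$, then $\phi^k_E$ is a null-bordism of $\bigsqcup_F[E:F]\phi^k_F$. So $c$ is a cocycle, and $c=\delta a$ for some $a$ by \eqref{eq:exact}. For each $(k-1)$-face $G$ choose a problem $\nu_G$ of dimension $k+5$ with obstruction $-a(G)$. Repeat the last filling with $\psi_G\sqcup\nu_G$ in place of $\psi_G$, counting the boundary of $\nu_G$ as a part of $bB_G$. By \eqref{eq:sign}, this replaces $c$ by $c-\delta a=0$. Now Lemma~\ref{lem:null} provides the $\psi_F$.

For $k=1$ we make a more careful choice, in order to control Whitehead torsion. For every edge $e$ the target $X'^1_e$ is simply connected before the correction, by our choice of the $B'_v$. So $c$ takes its values in the direct summand $L_6(1)$ of $L_6^h(\pi)$. We choose $a$ with values in $L_6(1)$, and the $\nu_v$ without boundary. Then $bB'_v$ remains simply connected.

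\medskip
\emph{Step 3: Conclusion.}
Both $X^{n+1}$ and $X'^{n+1}$ are empty. So the union of the traces is a degree one normal $\cP$-map $\Psi:V\to V'$ over $B\pi$, with $bV=X^0\cup Y$ and $bV'=X'^0\cup Y'$. It extends $\phi^0$ and is a homotopy equivalence on every face of $Y$. For each vertex, $Y'_v\simeq bB'_v$ is simply connected. By Lemma~\ref{lem:simple}, the map $M(Y)\to M(Y')$ and its restriction to the boundary are simple homotopy equivalences.

In view of \eqref{eq:tangent}, $M(\Psi)$ is therefore a null-bordism of $M(\phi^0)=M(\omega)\times\id_{\C P^2}$ in the simple sense. Hence the obstruction of $M(\omega)$ in $L^s_{2n+1}(\pi)$ vanishes. By (S1), surgery on the interior of $M(W)$ produces an s-cobordism between $M$ and $M'$. Since $2n\geq6$, the s-cobordism theorem completes the proof. \qed

\begin{remark}\label{rem:examples}
We give the two examples announced in the introduction. Both use a construction from \cite{W1}. For a closed connected oriented $n$-manifold $N$, let $Q_N$ be the connected sum of $S^{2n}/T$ and $N$ at interior points. Then $M(Q_N)$ is a torus manifold.

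(a) Let $N$ be a homology $7$-sphere whose fundamental group has torsion. By \cite{CW} there is a smooth manifold $N'$ which is homotopy equivalent but not homeomorphic to $N$. Then $M(Q_N)$ and $M(Q_{N'})$ are equivariantly formal and equivariantly homotopy equivalent. Their orbit spaces are not homeomorphic, as one sees by coning off the boundaries.

(b) The complex $K=S^7\cup_7e^8$ carries a stably non-trivial vector bundle $\xi$ which is stably trivial as a microbundle \cite[\S9]{Mi}. Let $N$ be the double of a regular neighborhood of $K$ in $\R^n$, with $n$ large. It is a stably parallelizable, simply connected rational homology sphere which retracts onto $K$. By smoothing theory it has a second smooth structure $N'$, equal to the first on a disc, whose stable tangent bundle restricts to $\xi$.

The manifolds $M(Q_N)$ and $M(Q_{N'})$ are simply connected and equivariantly homeomorphic. They are rational homology spheres by Lemma~\ref{lem:simple}. Here the $\ell_i$ are trivial and $p$ has a section. So by \eqref{eq:tangent} the first manifold is stably parallelizable and the second is not.
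\end{remark}

\section{The proof of Theorem \ref{thm:B}}\label{sec:B}

We first reduce the second hypothesis of the theorem to the first. A closely related result for GKM graphs is due to Franz and Yamanaka \cite{FY}.

\begin{lemma}
The $H^*(BT;\Q)$-algebra $A=H_T^*(M;\Q)$ determines the labelled face poset of an equivariantly formal torus manifold $M$.
\end{lemma}

\begin{proof}
By the localization theorem, the $H^*(BT;\Q)$-algebra homomorphisms $A\to H^*(BT;\Q)$ are exactly the restrictions to the fixed points. Let $K$ be a subtorus. The map $A\to H_K^*(M;\Q)$ is onto, because $H^{\mathrm{odd}}(M)=0$. By localization for $K$, two fixed points therefore lie in the same component of $M^K$ if and only if the resulting maps $A\to H^*(BK;\Q)$ agree. Call them $K$-equivalent in this case.

Fix a vertex $v$. The groups $T_e$ of the $n$ edges at $v$ are those subtori $K$ of codimension one for which $v$ is $K$-equivalent to another vertex. The groups $T_F$ of the faces containing $v$ are the intersections of these, and the vertex set of such a face is the $T_F$-equivalence class of $v$. Finally, $F\subset E$ if and only if $T_F\supset T_E$ and the vertices of $F$ belong to $E$.
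\end{proof}

So we may regard $Q'=M'/T$ as a $\cP$-manifold, with $M'=M(Q')$, and assume $n\geq3$. The next proposition holds for arbitrary fundamental groups.

\begin{prop}\label{prop:hcob}
There is a $\cP$-manifold $W$ with $bW=Q\sqcup Q'$ all of whose faces $W_F$ are acyclic.
\end{prop}

\begin{proof}
Put $X^0=Q\sqcup Q'$. We will construct $X^{k+1}$ from $X^k$ by filling the $k$-faces with acyclic manifolds $B_F$, where $bB_F=\emptyset$. Then $X^{n+1}=\emptyset$. By \eqref{eq:fill}, the union $W$ of the traces satisfies $W_F\simeq B_F$, as required.

\medskip
\emph{Claim:} If $X^k$ arises from $X^0$ by acyclic fillings, there is a map $\kappa:X^k\to Q/Q^{(k-1)}$ which restricts to homology isomorphisms $X^k_E\to E/E^{(k-1)}$ for $\dim E\geq k$.

\medskip
For $k=0$ the target is $Q\sqcup\{pt\}$, and we collapse $Q'$. Given $\kappa$ on $X^k$, attach to its target a cone on $F/\partial F$ for each $k$-face $F$. Extend $\kappa$ over $X^k\cup\bigcup B_F$ by mapping $B_F$ into this cone. By the Mayer--Vietoris sequence, the extension is a homology isomorphism over each face $E$ with $\dim E>k$. The cones over the faces of $E$ form a contractible wedge, and collapsing it gives $E/E^{(k)}$. Together with \eqref{eq:fill} this proves the claim.

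In particular, $X^k_F$ is a smooth homology $k$-sphere if $\dim F=k$. For $k=0$ we have to check orientations. The signed number of points of $X^0_v$ is a $0$-cocycle on $Q$. Orient $Q'$ so that it vanishes at one vertex. Then it vanishes at all vertices, and we can fill with intervals. For $k=1,2$ we fill with discs.

Let $k\geq3$. Denote by $\Theta_k^H$ the group, under connected sum, of oriented smooth homology $k$-spheres modulo those which bound smooth acyclic manifolds. Define
\[c\in C^k(Q;\Theta^H_k),\qquad c(F)=[X^k_F].\]
We show that $c$ is a cocycle. Let $\dim E=k+1$. Then $N=X^k_E$ is an oriented manifold with boundary $\bigsqcup_F[E:F]X^k_F$. By the claim, $\tilde H_i(N)=0$ for $i<k$. Also $H_k(N,\partial N)=H^1(N)=0$. Join the boundary components by disjoint arcs in the pattern of a tree, and let $A$ be the union of $\partial N$ and these arcs. Then $H_i(N,A)=0$ for $i\leq k$. By duality, the complement of a tubular neighborhood of the arcs is acyclic. Its boundary is the connected sum of the $[E:F]X^k_F$. Hence $\delta c(E)=0$.

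By \eqref{eq:exact} we have $c=\delta a$ for some $a$. The manifolds $B_G$ used in the last filling have dimension $k$. Replace each $B_G$ by its interior connected sum with a homology sphere representing $-a(G)$. The result is acyclic and has the same boundary. By \eqref{eq:sign}, the new cocycle is $c-\delta a=0$. So all $X^k_F$ now bound acyclic manifolds, and the induction continues.
\end{proof}

By Lemma~\ref{lem:simple}, $N=M(W)$ is a smooth homology cobordism between $M$ and $M'$, of dimension at least seven. Since $M$ is simply connected, $H_1(N)=0$. We kill $\pi_1(N)$ by the method of Kervaire \cite{K}.

Attach $2$-handles to $N\times I$ along circles in the interior of $N\times\{1\}$ which generate $\pi_1(N)$. The result $U$ is simply connected, and so is its new end $N_1$. As $H_1(N)=0$, there are classes $x_j\in H_2(U)\cong\pi_2(N_1)$ which map to the basis of $H_2(U,N)$ given by the handles. Changing the framing of the $j$-th handle changes $w_2(x_j)$ and no other $w_2(x_i)$. So we may assume that all $w_2(x_j)$ vanish.

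Then the $x_j$ are represented by disjoint spheres in $N_1$ with trivial normal bundles. Attaching $3$-handles along them gives a manifold $U'$ with $H_*(U',N)=0$. Its new end $N_2$ is simply connected, and $H_*(U',N_2)=0$ by duality. Therefore $N_2$ is an h-cobordism between $M$ and $M'$, and these manifolds are diffeomorphic. \qed

\section{The proof of Theorem \ref{thm:C}}\label{sec:C}

Assume (1), and let $F$ be $H$-critical. Since $M_F$ is a component of the fixed set of $H\cap T_F$, the isotopy restricts to an isotopy of homeomorphisms $M_F\to M'_{F'}$. As $HT_F=T$, this restriction is $T$-equivariant. Passing to orbit spaces gives (2).

For the converse we use the following results of smoothing theory. In all of them $N$ is a manifold without boundary.

\begin{itemize}
\item[(K1)] In dimensions at most three, a homeomorphism of smooth manifolds which is a diffeomorphism outside a compact set is isotopic with compact support to a diffeomorphism. For a closed three-manifold $N$, the map $\mathrm{Diff}(N)\to\mathrm{Homeo}(N)$ is a weak homotopy equivalence. See \cite{Ce,H} and \cite[Essay V, \S5]{KS}.
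\item[(K2)] Let $\dim N\geq5$, and let a smooth structure be given near a closed set $C\subset N$. The obstructions to extending it over $N$ lie in $H^{i+1}(N,C;\pi_i(\Top/O))$. The obstructions to a concordance between two extensions, relative to a neighborhood of $C$, lie in $H^i(N,C;\pi_i(\Top/O))$. Moreover, $\pi_4(\Top/O)=\pi_5(\Top/O)=0$ \cite[Essays IV and V]{KS}.
\item[(K3)] Let $\dim N\geq5$. Suppose that a smooth structure on $N\times\R^r$ is a product with $\R^r$ near all points of $N\times\{0\}$ outside a compact set. Then it can be changed in a compact set so that it is such a product near all of $N\times\{0\}$ \cite[Essay I, \S5]{KS}.
\item[(K4)] Let $\dim N\geq5$. Let $\Gamma$ be a smooth structure on $N\times I$ which restricts to $\Gamma_0$ on $N\times\{0\}$ and equals $\Gamma_0\times I$ outside a compact set. Then the identity is isotopic, with compact support and relative to $N\times\{0\}$, to a diffeomorphism $N_{\Gamma_0}\times I\to(N\times I)_\Gamma$ \cite[Essay I, Theorem 4.1]{KS}.
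\end{itemize}

Let $g:Q\to Q'$ be induced by $f:M(Q)\to M(Q')$.

\begin{lemma}
$f$ is $T$-equivariantly isotopic to $M(g)$.
\end{lemma}

\begin{proof}
Over the interior $\mathring Q$, the map $f_0=M(g)^{-1}f$ has the form $[q,t]\mapsto[q,a(q)t]$, with $a:\mathring Q\to T$ continuous. Choose a homotopy $c_\tau:Q\to Q$ with $c_0=\id$ and $c_\tau(Q)\subset\mathring Q$ for $\tau>0$. For $\tau>0$ put $f_\tau[q,t]=[q,a(c_\tau(q))t]$. If $(q_j,\tau_j)\to(q,0)$, then every limit point $t$ of $a(c_{\tau_j}(q_j))$ satisfies $[q,t]=f_0[q,1]$, by the continuity of $f_0$. So $f_\tau$, $\tau\in I$, is an equivariant isotopy. Since $H^1(Q)=0$, the map $a\circ c_1$ is null-homotopic. Hence $f_1$ is equivariantly isotopic to the identity.
\end{proof}

By Lemma~\ref{lem:collar} we may assume that $f=M(g)$ with $g$ collared. From now on we keep the collars of $Q$ fixed and vary the smooth structure. Call a smooth structure \emph{collared} if, near each point of each open face $\mathring F$, it is the product of a structure on $\mathring F$ and the standard structure on $[0,1)^{J(F)}$. The given structure $\Sigma$ on $Q$ is collared, and so is the structure $\Sigma'$ pulled back by $g$. For a collared structure, the smooth structure of $M(Q)$ near $p^{-1}(\mathring F)$ is given by the chart
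\begin{equation}\label{eq:chart}
[(x,s),t]\mapsto(x,[t,\sqrt s\,])\in\mathring F\times(T\times_{T_F}\C^{J(F)}).
\end{equation}

Call two collared structures $\Sigma_1,\Sigma_2$ \emph{equivalent} if the identity $M(Q_{\Sigma_1})\to M(Q_{\Sigma_2})$ is $H$-equivariantly isotopic to a diffeomorphism. Structures which differ by a face-preserving isotopy of $Q$ are equivalent. We must show that $\Sigma'$ is equivalent to $\Sigma$.

Fix a smooth function $\beta:I\to I$ which is $1$ on $[0,\frac13]$, is $0$ on $[\frac23,1]$, and has negative derivative in between. A compactly supported isotopy $h_\tau$ of $\mathring F$ with $h_0=\id$ extends to the collared isotopy
\begin{equation}\label{eq:extend}
(x,s)\mapsto\bigl(h_{\tau\prod_i\beta(s_i)}(x),s\bigr)
\end{equation}
of $Q$. Its support meets only faces which contain $F$. Pulling back by it preserves collared structures.

Let $X$ be $Q$, or a product $N\times[0,\epsilon)^r$ with its obvious faces. By a \emph{concordance} on $X$ we mean a collared smooth structure $\Gamma$ on $X\times I$. We denote its ends by $\Gamma_0$ and $\Gamma_1$. Its \emph{support} is the smallest closed subset of $X$ over whose complement $\Gamma=\Gamma_0\times I$.

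\begin{lemma}\label{lem:conc}
Suppose that the support of $\Gamma$ is compact and meets only faces of dimension at least five. Then there is a compactly supported face-preserving isotopy from the identity to a diffeomorphism $X_{\Gamma_0}\to X_{\Gamma_1}$.
\end{lemma}

\begin{proof}
Let $E$ be a minimal face which meets the support. Apply (K4) to $\mathring E\times I$, extend the isotopy to $X\times I$ as in \eqref{eq:extend}, and pull back $\Gamma$. This leaves $\Gamma_0$ unchanged and changes $\Gamma_1$ by an isotopy. The new concordance is collared and equals $\Gamma_0\times I$ on $E\times I$, hence also near $E\times I$. So its support, which is compact, meets fewer faces. The lemma follows by induction.
\end{proof}

We now replace $\Sigma'$ by equivalent structures which agree with $\Sigma$ near more and more faces.

\medskip
\emph{Step 1: Faces of dimension at most three, and critical faces.}
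By (K1), \eqref{eq:extend} and induction over the faces, we may assume that $\Sigma'=\Sigma$ near $Q^{(3)}$.

Let $F$ be critical. Smooth its corners in the same way for both structures. By (2) there is an isotopy $h_\tau$ of $F$ from the identity to a diffeomorphism $F_\Sigma\to F_{\Sigma'}$. By (K1) its restriction to $\partial F$ is homotopic, relative to the endpoints, to a smooth isotopy. Extend the latter to a smooth isotopy $k_\tau$ of $F_\Sigma$, and replace $h_\tau$ by $h_\tau k_\tau^{-1}$. The restriction to $\partial F$ is now a null-homotopic loop of homeomorphisms. Inserting a null-homotopy in a collar, we achieve that all $h_\tau$ fix $\partial F$.

By uniqueness of smooth collars we may assume that $h_1$ is the identity near $\partial F$. After attaching an external collar as in Lemma~\ref{lem:collar}, the whole isotopy has compact support in $\mathring F$. So by \eqref{eq:extend} we may assume that $\Sigma'=\Sigma$ near all critical faces.

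\medskip
\emph{Step 2: The other four-dimensional faces.}
Let $F$ be such a face. The cohomology of $(F\times I,\partial(F\times I))$ is concentrated in degree five. By (K2) there is a smooth structure $S$ on $\mathring F\times(0,1)$ which is the product structure given by $\Sigma'$ over $(0,\frac13)$ and by $\Sigma$ over $(\frac23,1)$, and which equals both outside $K\times(0,1)$ for some compact $K\subset\mathring F$. Choose a relatively compact open neighborhood $O$ of $K$ in $\mathring F$. Choose $\epsilon$ such that $\Sigma$ and $\Sigma'$ are products on
\[U=O\times[0,\epsilon)^{J(F)}.\]
On $[0,\epsilon)^{J(F)}\times I$ consider the function
\[u(s,\tau)=\beta(1-\tau)\prod_i\beta(s_i/\epsilon).\]
It is a proper submersion over $(0,1)$. The flow of $\nabla u/|\nabla u|^2$ identifies $\{0<u<1\}$ with $(0,1)\times R$, where $R=u^{-1}(\frac12)$. This identification respects the collars, since $u$ is independent of $s_i$ near $s_i=0$ and of $\tau$ near $\tau=1$.

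Define a concordance $\Gamma$ on $U$ to be $\Sigma'\times I$ where $u<\frac13$, to be $S\times R$ where $0<u<1$, and to be $\Sigma\times I$ where $u>\frac23$. These structures agree on the overlaps. The support of $\Gamma$ is compact, and $\Gamma_0=\Sigma'$. Extending $\Gamma_1$ by $\Sigma'$ gives a collared structure $\Sigma''$ on $Q$. It equals $\Sigma$ near $F$, and equals $\Sigma'$ near all faces which do not contain $F$.

We show that $\Sigma''$ is equivalent to $\Sigma'$. It suffices to find a compactly supported $H$-equivariant isotopy of $p^{-1}(U)$ from the identity to a diffeomorphism between the two structures. As $F$ is not critical, one of the following cases occurs.

First assume that $HT_F\neq T$. Then some non-trivial character of $T$ is trivial on $HT_F$. Let $T'$ be the identity component of its kernel. We can write $T=T'\times S^1$, with $T_F\subset T'$ and $H\subset T'\times\Z_d$ for some $d\geq1$. All faces of $U\times(S^1/\Z_d)$ have dimension at least five. Apply Lemma~\ref{lem:conc} to the concordance $\Gamma\times(S^1/\Z_d)$, and lift the resulting isotopy to a $\Z_d$-equivariant isotopy of $U\times S^1$. It induces a $(T'\times\Z_d)$-equivariant isotopy of
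\[p^{-1}(U)=(U\times S^1\times T')/\!\sim\]
with the required properties.

Now assume that $HT_F=T$, but that $M_F$ is not a component of the fixed set of $H\cap T_F$. Then $H\cap T_F$ acts trivially on a coordinate line of $\C^{J(F)}$, say the $i$-th. This means that $H\cap T_F\subset T_E$, where $E\supset F$ is the face with $J(E)=J(F)-\{i\}$. Put $T'=HT_E$. Then $T'\cap T_F=T_E$, and therefore $T=T'\times\lambda_i(S^1)$. In particular, $T'$ is a torus containing $H$. We have
\[p^{-1}(U)=(\tilde U\times T')/\!\sim,\qquad \tilde U=O\times\{z\in\C:|z|^2<\epsilon\}\times[0,\epsilon)^{J(E)}.\]
The space $\tilde U$ arises from $U\times S^1$ by collapsing the circles over $s_i=0$. So a collared structure on $U$ induces one on $\tilde U$, with $z$ as a smooth coordinate near $z=0$. By \eqref{eq:chart}, the construction of Section~\ref{sec:back} gives the same smooth structure on $p^{-1}(U)$ for $(U,T)$ and for $(\tilde U,T')$. In the same way $\Gamma$ induces a compactly supported concordance on $\tilde U$. All faces of $\tilde U$ have dimension at least six. Lemma~\ref{lem:conc} gives an isotopy of $\tilde U$, and this induces the required $T'$-equivariant isotopy of $p^{-1}(U)$.

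Treating the faces $F$ one after the other, we may assume that $\Sigma'=\Sigma$ near $Q^{(4)}$. If $n\leq4$, this finishes the proof.

\medskip
\emph{Step 3: Faces of dimension at least five.}
Let $\hat Q$ be the interior of the space $Q[1]$ from Lemma~\ref{lem:collar}. Both structures extend as products to $\hat Q$, and they agree near $Q^{(4)}$. Since $Q$ and its faces are acyclic, the cohomology of $(\hat Q,Q^{(4)})$ with any coefficients is concentrated in degree five. By (K2) there is a smooth structure $\Gamma$ on $\hat Q\times I$ which equals $\Sigma\times I$ near $\hat Q\times\{0\}\cup Q^{(4)}\times I$, and equals $\Sigma'\times I$ near $\hat Q\times\{1\}$.

We make $\Gamma$ a product in the collar directions near each $E\times I$, by induction on $\dim E\geq5$. This already holds near $\partial(E\times I)$. So (K3) applies to the open subset
\[\mathring E\times(0,1)\times(-1,1)^{J(E)}\]
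of $\hat Q\times I$. The change does not affect a neighborhood of the ends or of the faces treated before. Afterwards $\Gamma$ restricts to a concordance on $Q$ from $\Sigma$ to $\Sigma'$ whose support misses $Q^{(4)}$. By Lemma~\ref{lem:conc}, $\Sigma$ and $\Sigma'$ are equivalent. \qed

\begin{proof}[Proof of Corollary~\ref{cor:qt}]
The first statement is a special case of Theorem~\ref{thm:C}. For the converse, let $F$ be an $H$-critical face of the orbit polytope $P$. Removing an open disc from an exotic four-sphere gives an exotic disc $D$ \cite{Ce}. By the proofs of Theorems 5.4 and 5.5 of \cite{W1}, there is a smooth structure $P_1$ on $P$ in which $F$ is diffeomorphic to $D$ after smoothing the corners. Let $P_0$ be the standard structure.

An $H$-equivariant diffeomorphism $M(P_1)\to M(P_0)$ would map $M(P_1)_F$ onto an eight-dimensional component of the fixed set of $H\cap T_F$ with four-dimensional principal $H$-orbits. This component is $M(P_0)_G$ for a four-dimensional face $G$ with $HT_G=T$. Passing to $H$-orbit spaces, we would get $D\cong D^4$, a contradiction. So one of $M(P_0)$ and $M(P_1)$ is not $H$-equivariantly diffeomorphic to $M$, although both are $T$-equivariantly homeomorphic to $M$.
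\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{CW} S.~Chang and S.~Weinberger, \emph{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. \textbf{7} (2003), 311--319.

\bibitem{Ch} T.~A. Chapman, \emph{Topological invariance of Whitehead torsion}, Amer. J. Math. \textbf{96} (1974), 488--497.

\bibitem{C1} M.~M. Cohen, \emph{Homeomorphisms between homotopy manifolds and their resolutions}, Invent. Math. \textbf{10} (1970), 239--250.

\bibitem{C2} M.~M. Cohen, \emph{A course in simple-homotopy theory}, Springer, 1973.

\bibitem{D} M.~W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, Michigan Math. J. \textbf{63} (2014), 401--421.

\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

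\bibitem{FY} M.~Franz and H.~Yamanaka, \emph{Graph equivariant cohomological rigidity for GKM graphs}, arXiv:1710.08264.

\bibitem{FGIL} X.~Fu, T.~Gong, S.~O. Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{H} A.~Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem{KK} Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.

\bibitem{K} M.~Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. \textbf{144} (1969), 67--72.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{L} G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.

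\bibitem{MP} M.~Masuda and T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. \textbf{43} (2006), 711--746.

\bibitem{MPr} V.~Metaftsis and S.~Prassidis, \emph{Topological rigidity of quasitoric manifolds}, Math. Scand. \textbf{122} (2018), 179--196.

\bibitem{Mi} J.~Milnor, \emph{Microbundles. I}, Topology \textbf{3} (1964), suppl.~1, 53--80.

\bibitem{O} OpenAI, \emph{Exotic four-spheres detected by Khovanov homology}, preprint, December 2026.

\bibitem{S} D.~Sullivan, \emph{Singularities in spaces}, Proceedings of Liverpool Singularities Symposium II, Lecture Notes in Math. 209, Springer, 1971, 196--206.

\bibitem{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second ed., Amer. Math. Soc., 1999.

\bibitem{W1} M.~Wiemeler, \emph{Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, Math. Z. \textbf{273} (2013), 1063--1084.

\bibitem{W2} M.~Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. \textbf{91} (2015), 667--692.

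\bibitem{W3} M.~Wiemeler, \emph{Equivariantly homeomorphic quasitoric manifolds are diffeomorphic}, arXiv:1506.07999.

\bibitem{W4} M.~Wiemeler, \emph{Smooth classification of locally standard $T^k$-manifolds}, arXiv:2011.10460.

\end{thebibliography}

\end{document}
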